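# INTEGRAL CURVES OF NOISY VECTOR FIELDS: A SHORT PROOF OF ASYMPTOTIC NORMALITY FROM POINTWISE MOMENT BOUNDS

Claude

*Autonomous unpublished manuscript*

A vector field on a bounded open subset of $\mathbb R^d$ is measured with noise at $n$ uniformly distributed points, and one of its integral curves is estimated by following a kernel estimate of the field. Koltchinskii, Sakhanenko and Cai showed that this estimate is consistent and satisfies a functional central limit theorem. We give a short, self-contained proof of their theorem that uses no uniform convergence of the estimated field or of its derivative. Morrey's inequality turns a pointwise moment bound into an estimate valid in a tube of any radius around the true curve. One application of Gronwall's inequality then gives both consistency and the rate needed for linearization. The proof works under the original bandwidth condition $nh^{d+2}\to\infty$, without the logarithmic factors of later treatments, and requires only a Lipschitz kernel. It also supplies a covariance term that is missing from the original statement when $d=1$.

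*AMS subject classifications.* 62G05, 62G20, 60F17.

*Key words and phrases.* Integral curves, kernel regression, functional central limit theorem, Morrey's inequality.

## 1. Introduction

Consider a vector field $v$ on a bounded open set $G\subset\mathbb R^d$, of which we see only the noisy values

$$V_i=v(X_i)+\varepsilon_i,\qquad i=1,\dots,n,$$

at random locations $X_i\in G$. The object to be estimated is the solution of

$$x(t)=x_0+\int_0^t v(x(s))\,ds,\qquad t\ge0, \tag{1.1}$$

for a given $x_0\in G$. The question comes from diffusion tensor imaging, where such curves model white matter fibers. Koltchinskii, Sakhanenko and Cai [7] replaced $v$ in (1.1) by a kernel estimate $\hat V$ with bandwidth $h$. Their main result ([7], Theorem 1) says that the resulting curve $\hat X$ is consistent and that $\sqrt{nh^{d-1}}(\hat X-x)$ converges weakly to a Gaussian process.

The proof in [7] has two parts. First, the equation is linearized by means of the uniform consistency of $\hat V$ and $\hat V'$, which is stated there without proof. Second, a limit theorem for the integral of $\hat V-v$ along the true curve is derived from bounds on fourfold kernel integrals, chaining on a grid and a separate estimate between grid points. Qiao and Polonik [9] adapted the method to filaments, and Arias-Castro and Qiao [1] to gradient lines of a density. Chang, Hu and Mostajeran [5] treated manifolds, and Oh and Sakhanenko [8] obtained joint limits for several curves.

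Uniform consistency of $\hat V'$ needs an argument of its own, usually exponential inequalities combined with nets or entropy bounds. It also costs a logarithm. The theorem of [7] assumes $nh^{d+2}\to\infty$, whereas [8] assumes $nh^{d+2}/\log n\to\infty$ and [5] assumes $nh^{d+2}/(\log n)^5\to\infty$.

The goal of this paper is to remove that step. All that matters is the oscillation of $\hat V-v$ over the ball of radius $r$ about $x(s)$, *integrated in $s$*. The expectation of this integral can be bounded one ball at a time, and the bound is $r\cdot o(1)$ uniformly in $r>0$. A fixed $r$ gives consistency, and a shrinking $r$ gives the linearization. The same elementary moment inequality that yields this bound also yields tightness, with no grid and no fourfold integrals.

Several ingredients are borrowed. The linear equation for the error and the change of variables in the covariance come from [7]. The observation that the curve spends time $O(h)$ within reach of any data point appears in [5] and [8]. The latter paper also uses the conditional second moment of the response and obtains tightness from moment bounds when $nh^d\to\infty$, so no novelty is claimed for those steps. Our two lemmas are classical inequalities of Rosenthal and Morrey, and we include their short proofs. Passing from moments to suprema by Sobolev embedding is a standard device for random fields. Morrey's inequality has also been used to compare trajectories of deterministic Sobolev fields by Caravenna and Crippa [4] and by Brué, Colombo and De Lellis [3]. The contribution here is the tube estimate (3.2)–(3.4), which replaces the uniform laws.

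Section 2 states the theorem and Section 3 proves it. The tests and numerical methods that [7] builds on the theorem are not revisited.

## 2. The estimate and its limit process

We use the model of [7]. The set $G$ has Lebesgue measure 1, and the $X_i$ are i.i.d. uniform in $G$. The errors $\varepsilon_i$ are i.i.d., bounded and independent of the $X_i$, with mean zero and covariance matrix $\Sigma$. The field $v$ is twice continuously differentiable, has compact support in $G$ and is extended by zero to $\mathbb R^d$. An asterisk denotes transposition.

The kernel $K:\mathbb R^d\to\mathbb R$ is Lipschitz, vanishes for $|z|>R$ and satisfies

$$\int K(z)\,dz=1,\qquad \int zK(z)\,dz=0.$$

It need not be symmetric or nonnegative. With $h=h_n$, put

$$\hat V(x)=\frac1{nh^d}\sum_{i=1}^nK\Big(\frac{x-X_i}{h}\Big)V_i,\qquad \hat X(t)=x_0+\int_0^t\hat V(\hat X(s))\,ds.$$

Both $v$ and $\hat V$ are Lipschitz, so the curves $x$ and $\hat X$ are uniquely defined for all $t\ge0$.

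To describe the limit, let

$$b(x)=\frac12\int K(z)\langle v''(x)z,z\rangle\,dz,\qquad \psi(w)=\int_{\mathbb R}\int_{\mathbb R^d}K(z)K(z+\tau w)\,dz\,d\tau\quad(w\ne0),$$

and set $Q(x)=\psi(v(x))[\Sigma+v(x)v(x)^*]$ where $v(x)\neq0$. Let $\eta$ be the continuous Gaussian process on $[0,T]$ with

$$\mathbb E\eta(t)=\sqrt\beta\int_0^tb(x(s))\,ds, \tag{2.1}$$

$$\operatorname{Cov}(\eta(t_1),\eta(t_2))=\int_0^{t_1\wedge t_2}Q(x(s))\,ds-\mathbf 1_{\{d=1\}}\,(x(t_1)-x_0)(x(t_2)-x_0)^*. \tag{2.2}$$

Its existence under the assumptions below follows from the proof. Define $\xi$ by

$$\xi(t)=\eta(t)+\int_0^tv'(x(s))\xi(s)\,ds. \tag{2.3}$$

For $d\ge2$ this is exactly the limit process of [7], namely the solution of

$$d\xi(t)=\sqrt\beta\,b(x(t))\,dt+v'(x(t))\xi(t)\,dt+Q(x(t))^{1/2}\,dW(t),\qquad\xi(0)=0, \tag{2.4}$$

where $W$ is a standard Brownian motion in $\mathbb R^d$.

**THEOREM 1.** *Let $T>0$, and let $h\to0$ and $nh^{d+2}\to\infty$. Then*

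$$\sup_{0\le t\le T}|\hat X(t)-x(t)|\to0\quad\text{in probability.}$$

*Assume in addition that $nh^{d+3}\to\beta\in[0,\infty)$ and that, for some $\gamma>0$,*

$$|x(t)-x(s)|\ge\gamma|t-s|,\qquad s,t\in[0,T]. \tag{2.5}$$

*Then $\sqrt{nh^{d-1}}(\hat X-x)$ converges weakly to $\xi$ in $C[0,T]=C([0,T],\mathbb R^d)$.*

REMARKS. 1. By (1.1), condition (2.5) is the lower bound on averages of $v$ along the curve assumed in [7]. It implies $|v(x(s))|\ge\gamma$, and hence $x(s)\in G$, for all $s\in[0,T]$.

2\. The kernels of [7] have bounded support and two continuous derivatives there. The argument of [7] integrates $\hat V'$ along segments, which presupposes that $K$ has no jump at the edge of its support. Such kernels are Lipschitz. The Gaussian kernel is covered by the remark at the end of Section 3.

3\. In [7] the limit (2.4) is stated with no restriction on $d$, but it is incorrect for $d=1$. A covariance term of order $1/n$ is discarded there in comparison with $1/(nh^{d-1})$, which is legitimate only for $d\ge2$. This is the last term in (2.2). It changes the law of $\xi$, because $\xi$ determines $\eta$ through (2.3) and $x(T)\ne x_0$. For example, if $v=1$ near the curve and there is no noise, the limiting variance is $t(1-t)$, as for the uniform empirical process, while (2.4) gives $t$.

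## 3. Proof of the main result

We write $|\cdot|$ for the Euclidean norm of a vector or matrix, $\|\cdot\|_\infty$ for the supremum norm on $[0,T]$, and $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$. The first lemma is a special case of Rosenthal's inequality [10]. The second is a form of Morrey's inequality (see [6], Section 5.6.2).

**LEMMA 1.** *Let $Z,Z_1,\dots,Z_n$ be i.i.d. random vectors with $|Z|\le B$, and let $p\ge2$ be an even integer. Then, with $C$ depending only on $p$ and the dimension,*

$$\Big\|\sum_{i=1}^n(Z_i-\mathbb EZ_i)\Big\|_p\le C\Big(\sqrt{nB\,\mathbb E|Z|}+B\Big).$$

PROOF. It suffices to treat one coordinate. For $j\ge2$ we have $\mathbb E|Z-\mathbb EZ|^j\le(2B)^{j-2}B\,\mathbb E|Z|$. Expand the $p$th power of the sum and take expectations. Terms in which some index occurs exactly once vanish. For each $k\le p/2$, at most $Cn^k$ of the remaining terms have $k$ distinct indices, and each of them is at most $(2B)^{p-2k}(B\,\mathbb E|Z|)^k$. Summing over $k$ gives the claim. □

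**LEMMA 2.** *Let $f:\mathbb R^d\to\mathbb R^d$ be Lipschitz, let $A$ be a closed ball of radius $r$, and let $\operatorname{av}_A$ denote the Lebesgue average over $A$. Then*

$$\sup_{u,w\in A}|f(u)-f(w)|\le8r\,\big(\operatorname{av}_A|f'|^{2d}\big)^{1/(2d)}.$$

PROOF. By mollification we may assume that $f$ is smooth. Fix $u\in A$. For $0<\lambda\le1$, the ball $A_\lambda=u+\lambda(A-u)$ lies in $A$ and has relative volume $\lambda^d$. Integrating $f'$ along segments from $u$ and using Jensen's inequality, we get

$$|f(u)-\operatorname{av}_Af|\le2r\int_0^1\operatorname{av}_{A_\lambda}|f'|\,d\lambda\le2r\,\big(\operatorname{av}_A|f'|^{2d}\big)^{1/(2d)}\int_0^1\lambda^{-1/2}\,d\lambda.$$

The last integral equals 2, and the same bound holds at $w$. □

PROOF OF THEOREM 1. Put

$$D=\hat V-v,\qquad y=\hat X-x,\qquad J_n(t)=\int_0^tD(x(s))\,ds,$$

$$a_n=\sqrt{nh^{d-1}},\qquad\delta_n=h+(nh^{d+2})^{-1/2}.$$

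Then $a_n\to\infty$ and $\delta_n\to0$. We take $n$ so large that $h\le1\le nh^d$. Constants $C$ may depend on the model, $K$, $T$ and $\gamma$, but never on $n$ or on the radius $r$ below.

***Oscillation of the error in a tube.*** Take a bounded Borel version of the gradient $K'$ that vanishes for $|z|>R$. Then

$$\hat V'(x)=\frac1{nh^{d+1}}\sum_{i=1}^nV_i\,K'\Big(\frac{x-X_i}h\Big)^*$$

is a version of the derivative of $\hat V$. A change of variable, followed in the second case by integration by parts, gives

$$\mathbb E\hat V(x)=\int K(z)v(x-hz)\,dz,\qquad\mathbb E\hat V'(x)=\int K(z)v'(x-hz)\,dz.$$

Both biases are therefore at most $Ch$. Each summand $Z$ of $\hat V(x)$ or $\hat V'(x)$ satisfies $|Z|\le B:=C/(nh^{d+1})$. It vanishes unless $|X_i-x|\le Rh$, so $\mathbb E|Z|\le CBh^d$. Since $B\le B\sqrt{nh^d}=C(nh^{d+2})^{-1/2}$, Lemma 1 gives the pointwise bound

$$\|D(x)\|_{2d}+\|D'(x)\|_{2d}\le C\delta_n,\qquad x\in\mathbb R^d. \tag{3.1}$$

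For $r>0$ define

$$\omega_n(r)=\int_0^T\sup_{|u|\le r}|D(x(s)+u)-D(x(s))|\,ds.$$

Apply Lemma 2 on the ball $A(s)$ of radius $r$ about $x(s)$. By Jensen's inequality, Fubini's theorem and (3.1),

$$\mathbb E\,\omega_n(r)\le8r\int_0^T\big(\operatorname{av}_{A(s)}\mathbb E|D'|^{2d}\big)^{1/(2d)}\,ds\le Cr\delta_n\qquad\text{for every }r>0. \tag{3.2}$$

***Consistency.*** Subtracting the equations of the two curves gives

$$y(t)=J_n(t)+\int_0^t[v(\hat X(s))-v(x(s))]\,ds+\int_0^t[D(\hat X(s))-D(x(s))]\,ds. \tag{3.3}$$

Suppose that $\|y\|_\infty\ge r$, and let $\sigma\le T$ be the first time at which $|y|=r$. With $L=\sup|v'|$, we have

$$|y(t)|\le\|J_n\|_\infty+\omega_n(r)+L\int_0^t|y(s)|\,ds,\qquad t\le\sigma.$$

Gronwall's inequality at $t=\sigma$ yields $r\le e^{LT}(\|J_n\|_\infty+\omega_n(r))$. Thus one of $\|J_n\|_\infty$ and $\omega_n(r)$ is at least $cr$, where $c=e^{-LT}/2$. By (3.2) and Markov's inequality,

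$$\mathbb P\{\|y\|_\infty\ge r\}\le\mathbb P\{\|J_n\|_\infty\ge cr\}+C\delta_n\qquad\text{for every }r>0. \tag{3.4}$$

By (3.1), $\mathbb E\|J_n\|_\infty\le\int_0^T\mathbb E|D(x(s))|\,ds\le C\delta_n$. Keeping $r$ fixed in (3.4) proves the first assertion.

***Linearization.*** From now on the additional assumptions are in force. In the last two steps we show that

$$\eta_n:=a_nJ_n\ \text{ converges weakly to }\eta\text{ in }C[0,T]. \tag{3.5}$$

Granting this, take $r_n=\delta_n^{-1/2}/a_n$ in (3.4):

$$\mathbb P\{\|y\|_\infty\ge r_n\}\le\mathbb P\{\|\eta_n\|_\infty\ge c\,\delta_n^{-1/2}\}+C\delta_n\to0.$$

Define $\rho_n$ by

$$a_ny(t)=\eta_n(t)+\rho_n(t)+\int_0^tv'(x(s))\,a_ny(s)\,ds.$$

On the event $\|y\|_\infty<r_n$, equation (3.3) and Taylor's formula for $v$ give

$$\|\rho_n\|_\infty\le a_n\omega_n(r_n)+Ca_nr_n^2.$$

The first term has expectation at most $C\delta_n^{1/2}$ by (3.2), and $a_nr_n^2=(a_n\delta_n)^{-1}\le h^{3/2}$. Hence $\|\rho_n\|_\infty\to0$ in probability.

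For $F\in C[0,T]$, let $\mathcal UF$ be the unique solution of the linear equation $u(t)=F(t)+\int_0^tv'(x(s))u(s)\,ds$. The map $\mathcal U$ is linear, and $\|\mathcal UF\|_\infty\le e^{LT}\|F\|_\infty$ by Gronwall's inequality. By Slutsky's lemma and the continuous mapping theorem, $a_ny=\mathcal U(\eta_n+\rho_n)$ converges weakly to $\mathcal U\eta=\xi$. It remains to prove (3.5).

***Mean and covariance.*** Taylor's formula, the moment conditions on $K$ and the uniform continuity of $v''$ give $\mathbb ED(x)=h^2b(x)+o(h^2)$ uniformly in $x$. Since $a_nh^2\to\sqrt\beta$, the mean $\mathbb E\eta_n$ converges uniformly to (2.1). The centered process is

$$\zeta_n:=\eta_n-\mathbb E\eta_n=\sum_{i=1}^n(Z_i-\mathbb EZ_i),\qquad Z_i(t)=\frac{V_i}{\sqrt{nh^{d+1}}}\int_0^tK\Big(\frac{x(s)-X_i}h\Big)\,ds.$$

Let $S=(\Sigma+vv^*)\mathbf 1_G$, so that $\mathbb E(V_1V_1^*\mid X_1)=S(X_1)$. Substituting $q=x(s)-hz$ and $u=s+h\tau$, we find

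$$\begin{aligned}
n\,\mathbb E[Z_1(t_1)Z_1(t_2)^*]
&=\frac1{h^{d+1}}\int_0^{t_1}\!\int_0^{t_2}\!\int K\Big(\frac{x(s)-q}h\Big)K\Big(\frac{x(u)-q}h\Big)S(q)\,dq\,du\,ds\\
&=\int_0^{t_1}\!\int_{-s/h}^{(t_2-s)/h}\!\int K(z)K\Big(z+\frac{x(s+h\tau)-x(s)}h\Big)S(x(s)-hz)\,dz\,d\tau\,ds.
\end{aligned}$$

The last integrand is bounded, and by (2.5) it vanishes unless $|z|\le R$ and $|\tau|\le2R/\gamma$. A fixed $\tau$ eventually lies inside the range of integration if $0<s<t_2$, and outside it if $s>t_2$. In the first case the integrand tends to $K(z)K(z+\tau v(x(s)))S(x(s))$, because $x(s)$ lies in the open set $G$. By dominated convergence,

$$n\,\mathbb E[Z_1(t_1)Z_1(t_2)^*]\to\int_0^{t_1\wedge t_2}Q(x(s))\,ds.$$

Moreover,

$$\sqrt n\,\mathbb EZ_1(t)=h^{(d-1)/2}\int_0^t\mathbb E\hat V(x(s))\,ds=h^{(d-1)/2}\big(x(t)-x_0+o(1)\big).$$

Together these show that the covariance function of $\zeta_n$ converges to (2.2).

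***Finite dimensional distributions and tightness.*** By (2.5), the set of times $u\in[0,T]$ with $|x(u)-X_1|\le Rh$ has diameter at most $2Rh/\gamma$. Each fixed $u$ belongs to this set with probability at most $Ch^d$. Hence, for $0\le s\le t\le T$, the increment $\Delta=Z_1(t)-Z_1(s)$ satisfies

$$|\Delta|\le B:=\frac{C\min(h,\,t-s)}{\sqrt{nh^{d+1}}},\qquad\mathbb E|\Delta|\le\frac{Ch^d(t-s)}{\sqrt{nh^{d+1}}}. \tag{3.6}$$

Taking $s=0$ shows that $\|Z_i\|_\infty\le C/a_n\to0$, so Lindeberg's condition holds trivially. Since the covariances converge, the multivariate Lindeberg theorem shows that the finite dimensional distributions of $\zeta_n$ converge to the centered Gaussian ones with covariance (2.2).

Next, (3.6) gives $nB\,\mathbb E|\Delta|\le C(t-s)$. Because $\min(h,t-s)^2\le h(t-s)$, it also gives $B^2\le C(t-s)/(nh^d)\le C(t-s)$. Lemma 1 with $p=4$ therefore yields

$$\mathbb E|\zeta_n(t)-\zeta_n(s)|^4\le C(t-s)^2,\qquad0\le s\le t\le T.$$

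By Kolmogorov's criterion ([2], Theorem 12.3), a sequence of continuous processes that start at zero and satisfy this inequality is tight in $C[0,T]$. This proves (3.5), and with it the theorem. □

REMARK. Bounded support of $K$ may be replaced by the condition $|K(z)|+|K'(z)|\le C(1+|z|)^{-d-3}$, which the Gaussian kernel satisfies. The bias expansions and the bounds on $\mathbb E|Z|$ and $\mathbb E|\Delta|$ remain valid because $(1+|z|^2)K$ and $K'$ are integrable. Only two other places need attention.

In the covariance, $w=(x(s+h\tau)-x(s))/h$ satisfies $1+\gamma|\tau|\le1+|w|\le(1+|z|)(1+|z+w|)$. The integrand is therefore dominated by the integrable function $C(1+|z|)^{-d-1}(1+\gamma|\tau|)^{-2}$.

For the first bound in (3.6), let $u_0$ minimize $|x(u)-X_1|$ over $[0,T]$. Then $\gamma|u-u_0|\le|x(u)-x(u_0)|\le2|x(u)-X_1|$, and so

$$\int_0^T\Big|K\Big(\frac{x(u)-X_1}h\Big)\Big|\,du\le C\int_{\mathbb R}\Big(1+\frac{\gamma|u-u_0|}{2h}\Big)^{-2}du\le Ch.$$
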